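\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Kotzig families of polynomial size in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kotzig family is a set of perfect matchings any two of which form a Hamilton cycle. No graph has a Kotzig family larger than its minimum degree, and Kotzig conjectured that complete graphs of even order attain this bound. Glock, Lichev and Sgueglia recently showed that, for fixed $k$, the random graph process with high probability acquires a Kotzig family of size $k$ as soon as its minimum degree reaches $k$. We prove this simultaneously for all $k\le \sqrt n/(\log n)^{50}$. At all higher densities, we determine the largest size of a Kotzig family up to a polylogarithmic factor.

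The main tool is an absorbing argument which, given polynomially many perfect matchings, produces a well-spread random perfect matching forming a Hamilton cycle with each of them. We combine it with two ways of packing almost perfect matchings into the random graph process. The result for higher densities uses lifts of graphs and the mixing of interleaved products in alternating groups.
\end{abstract}

\section{Introduction}

Throughout, the number $n$ of vertices is even. A set of perfect matchings of a graph $G$ is a \emph{Kotzig family} if any two of its members together form a Hamilton cycle. We write $\kappa(G)$ for the largest size of such a family. Its members are edge-disjoint, so $\kappa(G)$ is at most the minimum degree $\delta(G)$. The perfect $1$-factorisation conjecture of Kotzig~\cite{Kot} asserts equality for complete graphs.

\begin{conj}\label{conj:kotzig}
We have $\kappa(K_n)=n-1$ for all even $n\ge4$.
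\end{conj}

This is known when $n-1$ or $n/2$ is prime~\cite{And,Kot}, and Cheng and Sgueglia~\cite{CS} recently proved that $\kappa(K_n)=(1-o(1))n$. These results come from algebraic constructions. Wormald~\cite{Wor} conjectured that $\kappa=\delta$ also holds with high probability for random regular graphs of fixed degree at least $3$.

For binomial random graphs, Glock and Sgueglia~\cite{GS} showed that $\kappa(G(n,p))\ge k$ with high probability if $k$ is fixed and $p\ge C(k)\log n/n$. The sharp form of this statement concerns the \emph{random graph process} $G(0),G(1),\dots$, in which the edges of $K_n$ are added one at a time in a uniformly random order. Let $\tau_k$ be the first step at which the minimum degree is $k$. Glock, Lichev and Sgueglia~\cite{GLS} proved that, for fixed $k$, with high probability $\kappa(G(\tau_k))=k$. They use rotations whose orientations must agree in $k-1$ different $2$-factors, and the proportion of such rotations is exponentially small in $k$. Our main result allows $k$ to grow polynomially.

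\begin{theorem}\label{thm:main}
With high probability, $\kappa(G(\tau_k))=k$ simultaneously for all $1\le k\le \sqrt n/(\log n)^{50}$.
\end{theorem}

In other words, $\kappa=\delta$ at every step of the process until the minimum degree exceeds $\sqrt n/(\log n)^{50}$. In particular, with high probability $\kappa(G(n,p))=\delta(G(n,p))$ whenever $p\le n^{-1/2}(\log n)^{-51}$. For even $n$ and in this range, this strengthens the theorem that $G(n,p)$ contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles~\cite{BF,KKO,KS,KO}. At higher densities we prove an approximate result.

\begin{theorem}\label{thm:dense}
There is $c>0$ such that, if $p\ge (\log n)^2/\sqrt n$, then with high probability $\kappa(G(n,p))\ge cnp/(\log n)^2$.
\end{theorem}

By monotonicity, the two theorems determine $\kappa(G(n,p))$ up to a polylogarithmic factor for every $p$. We expect that $\kappa=\delta$ throughout the whole process. That statement contains Conjecture~\ref{conj:kotzig} for large $n$, and we do not prove it.

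\paragraph{Plan of the paper.} Section~\ref{sec:prelim} collects notation and probabilistic tools. Section~\ref{sec:merge} shows how to complete almost perfect matchings to a Kotzig family. We prove Theorem~\ref{thm:main} in Sections~\ref{sec:small} and~\ref{sec:large}, and Theorem~\ref{thm:dense} in Section~\ref{sec:lifts}. Section~\ref{sec:conc} discusses what remains open.

\subsection{Proof outline}

Suppose that we have $r$ perfect matchings and want a further one that forms a Hamilton cycle with each of them. A greedy algorithm gets stuck with $O(r)$ vertices left. As in~\cite{GS}, we prepare for this by absorption. Our absorber consists of quadruples of vertices, each of which can merge two cycles for one of the given matchings without affecting the others. Installing it takes only $O(r^2(\log n)^2)$ edges, which is the source of the bound on $k$. We install it along long random paths, so that the new matching is spread with an absolute constant. The expectation threshold theorem then finds it in a sparse random reservoir. (For this way of using absorbers, see also~\cite{PSSS}.)

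It remains to pack $k$ almost perfect matchings with no bicoloured cycles into $G(\tau_k)$. There is little room, since the average degree exceeds $k$ by only about $\log n+\sqrt{k\log n}$. We generate most of each matching by a greedy process which uses every edge that it exposes. The other edges are always chosen as the first suitable ones in a list. This keeps the unused edges dominated by a binomial random graph, so few of them close a short cycle.

For polylogarithmic $k$, we treat the vertices of low degree first, as in~\cite{BF,GLS}, and cover the remaining vertices by rotations and boosters in the style of P\'osa~\cite{Pos}. For larger $k$, we build the family in rounds and recycle the edges left over from earlier rounds, in the spirit of~\cite{KKO}. Each round recovers more than it wastes, so $\delta-\kappa$ stays small, and a last round closes the gap.

\section{Preliminaries}\label{sec:prelim}

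\noindent\textbf{Notation.} We write $V=[n]$ and $\lambda=\log n$. An event holds \emph{with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$. Graphs are identified with their edge sets. The partner of $v$ in a matching $M$ is $M(v)$. An edge common to two matchings counts as a cycle of length $2$ in their union. We often view matchings as colour classes, and call a vertex not covered by a colour a \emph{hole} of that colour.

\paragraph{Concentration inequalities.} We use the following standard bounds, see~\cite{BLM}. If $X$ is binomial with mean $\mu$, then $\Prob[|X-\mu|\ge a]\le2\exp(-a^2/(2\mu+a))$. If $X$ is a function of independent variables and the $i$-th variable affects it by at most $c_i$, then
\[\Prob[|X-\E X|\ge a]\le 2\exp\Big(-2a^2\Big/\sum c_i^2\Big).\]
If moreover these variables are Bernoulli with mean $\sigma$, then $\operatorname{Var}X\le\sigma\sum c_i^2$ by the Efron--Stein inequality. Finally, a sum $X$ of independent non-negative variables $X_i$ satisfies
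\begin{equation}\label{eq:lower}
\Prob[X\le \E X-a]\le\exp\Big(-a^2\Big/2\sum\E X_i^2\Big).
\end{equation}

\paragraph{Spread distributions.} A random set $S$ is \emph{$q$-spread} if $\Prob[F\subseteq S]\le q^{|F|}$ for every set $F$. We use the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} with the error bound given by Bell's version~\cite{Bell} of the Park--Pham theorem~\cite{PP}.

\begin{theorem}\label{thm:spread}
Let $S$ be a $q$-spread random subset of a finite set $E$ which always has size at most $\ell$, where $\ell\ge2$. Let $0<\eps<1$, and keep each element of $E$ independently with probability $p\ge48q\log_2(\ell/\eps)$. Then the kept elements contain a possible value of $S$ with probability at least $1-\eps$.
\end{theorem}

\paragraph{Searching a random set.} Let $R$ be a random subset of a finite set $E$. In a \emph{search}, we give a list of subsets of $E$ and learn which is the first one contained in $R$, or that there is none. The next lemma is a form of Harris's inequality.

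\begin{lemma}\label{lem:search}
Suppose that $\Prob[R=A\cup\{e\}]\le q_e\Prob[R=A]$ whenever $e\notin A$. Perform a sequence of searches, where each list depends only on earlier answers and on randomness independent of $R$. Let $H$ be the union of the sets found. Conditionally on the history, $\Prob[F\subseteq R]\le\prod_{e\in F}q_e$ for every $F\subseteq E\sm H$.
\end{lemma}
\begin{proof}
The history says that $R$ contains $H$ and does not contain certain other sets. If $A\supseteq F$ is consistent with it, then so is $A\sm F$. The map $A\mapsto A\sm F$ is injective on these sets, and $\Prob[R=A]\le\Prob[R=A\sm F]\prod_{e\in F}q_e$.
\end{proof}

\paragraph{Random matchings and degrees.} We need two elementary estimates.

\begin{lemma}\label{lem:cycles}
Let $N$ be a matching on a set of even size $u$, and let $M$ be a uniformly random perfect matching of this set. The number $Y$ of cycles in $M\cup N$ satisfies $\E2^Y\le u$. For $\ell\le u/4$, a given vertex lies on a cycle with at most $\ell$ edges of $M$ with probability at most $2\ell/u$.
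\end{lemma}
\begin{proof}
We may assume that $N$ is perfect. Expose $M$ by following the cycles, starting at the given vertex. The $i$-th edge closes a cycle with conditional probability $1/(u-2i+1)$. This gives the second claim, and also $\E2^Y=\prod_{i=1}^{u/2}\frac{2i}{2i-1}\le u$.
\end{proof}

\begin{lemma}\label{lem:mindeg}
Let $p\le1/2$, let $x$ be an integer and let $\pi=\Prob[\mathrm{Bin}(n-1,p)\le x]$. Then $\Prob[\delta(G(n,p))>x]\le \e^{-\pi n}+2np\pi$.
\end{lemma}
\begin{proof}
Let $a_v$ be the probability that the vertices $1,\dots,v$ all have degree above $x$. The probability that $1,\dots,v-1$ have degree above $x$ even after $v$ is deleted is at least $a_{v-1}-np\,\Prob[\mathrm{Bin}(n-2,p)=x]\ge a_{v-1}-2np\pi$. This event is independent of the degree of $v$. Hence $a_v\le a_{v-1}-\pi(a_{v-1}-2np\pi)$, and the claim follows by iteration.
\end{proof}

\paragraph{Coupling of $G(\tau_k)$.} Give each pair of vertices a \emph{clock}, which rings at the points of an independent Poisson process of rate $1/n$. Let $G_t$ consist of the pairs that have rung by time $t$, and let $T_k$ be the first time at which $\delta(G_t)=k$. Then $G_t\sim G(n,1-\e^{-t/n})$, and the edges arrive in a uniformly random order, so we may identify $G(\tau_k)$ with $G_{T_k}$. Note that $G_{T_k}$ contains the first $k$ edges at every vertex. We write $D_t$ for the degree of a given vertex in $G_t$.

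We also explore the clocks at different speeds, keeping a current reading for each. A \emph{run} of duration $\theta$ on a set $U$ builds a matching $A$, initially empty. For $\theta$ units of time, we advance the clocks of all pairs inside $U\sm V(A)$, and add a pair to $A$ when its clock rings. Since the clocks are memoryless, successive runs on given sets are independent, and the unread parts of the clocks remain independent Poisson processes.

\begin{lemma}\label{lem:run}
Consider a run of duration $\theta\in[2,n]$ on a set $U$ of even size $u\ge n/2$. Its matching can be extended to a uniformly random perfect matching of $U$, and it misses each vertex with probability $O(1/\theta)$. The amount $X\in[0,\theta]$ by which the clock of a given pair in $U$ advances satisfies $\E X\le n/(u-1)$ and $\E X^2=O(\log\theta)$. If $U=V$, then $\E X\ge1-2/\theta$.
\end{lemma}
\begin{proof}
For the first claim, match the uncovered vertices uniformly at random and use symmetry. Let $m(t)$ be the number of uncovered vertices after time $t$, and let $f(t)=\E m(t)$. Then $f'=-\E[m(m-1)]/n\le-f(f-1)/n$, so $f(t)\le\min\{n,1+n/t\}$. This gives the second claim. By symmetry, $\Prob[X>t]=-nf'(t)/(u(u-1))$ for $t<\theta$. Integrating, we obtain
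\[\E X=\frac{n(u-f(\theta))}{u(u-1)}\qquad\text{and}\qquad \E X^2\le\frac{2n}{u(u-1)}\int_0^\theta f(t)\,dt,\]
which imply the remaining claims.
\end{proof}

\section{Merging cycles}\label{sec:merge}

The aim of this section is the following theorem. For fixed $r$, existence and counting results of this kind were proved in~\cite{GS}, where it is also shown that some restriction on the overlaps is necessary.

\begin{theorem}\label{thm:ext}
There is an absolute constant $C_0$ with the following property. Let $r\ge1$ and $0<\zeta\le1$, and let $W$ be a set of even size $w\ge C_0r^2\zeta^{-2}(\log w)^2$. Let $N_1,\dots,N_r$ be perfect matchings of $W$ such that, for all $i\ne j$, at least $\zeta w$ vertices $v$ satisfy $N_i(v)\ne N_j(v)$. Then there is a $(C_0/w)$-spread random perfect matching of $W$ which always forms a Hamilton cycle with every $N_i$.
\end{theorem}

We first describe the absorber. Put $m=2r+2$, $g=\lceil\log_2(rm)\rceil$ and $x=4rg$. Let $X$ consist of $rg$ disjoint quadruples, $g$ of each \emph{type} $i\in[r]$. Define perfect matchings $D_1,\dots,D_r$ of $X$ as follows. On a quadruple $(a,b,c,d)$ of type $i$, the matching $D_i$ has the edges $ac,bd$, and every other $D_j$ has the edges $ab,cd$.

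\begin{lemma}\label{lem:abs}
Let $Q_1,\dots,Q_r$ be perfect matchings of an $m$-set $\Lambda$ disjoint from $X$. Then some perfect matching of $X\cup\Lambda$ forms a Hamilton cycle with every $D_i\cup Q_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycles}, Markov's inequality and a union bound, some perfect matching $M$ of $\Lambda$ forms at most $g$ cycles with each $Q_i$. We add the quadruples one at a time. Let $(a,b,c,d)$ have type $i$. If $M$ currently forms at least two cycles with colour $i$, take edges $uv,u'v'\in M$ on different cycles and replace them by $ua,bv,u'c,dv'$. This merges the two cycles. For every other colour, it only subdivides two edges. If $M$ forms one cycle with colour $i$, replace any $uv\in M$ by $ua,bc,dv$. This is a subdivision for every colour. In the end, each colour has a single cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We build the matching $M$ edge by edge, using the reduced configurations of~\cite{GS}. A pair $uv$ is \emph{allowed} if it lies in no $N_j$. On adding it to $M$, we delete $u$ and $v$, and in each $N_j$ we join their former partners. Below, $N_j$ denotes the current matching. A perfect matching of the remaining vertices which forms a Hamilton cycle with each current $N_j$ completes $M$ as required.

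\step{Step 1: placing the absorber.} Embed $X$ in $W$ one vertex at a time. Choose each image uniformly among the vertices which are neither earlier images nor partners of earlier images in any $N_j$. There are always at least $w/2$ choices, and no $N_j$ has an edge inside $X$.

\step{Step 2: installing the $D_i$.} Let $L=\lceil6\zeta^{-1}\log w\rceil$. For each $i$ and each $ab\in D_i$ in turn, we make $ab$ an edge of $N_i$ while creating no other edge inside $X$. Let $y=N_i(a)$, $y'=N_i(b)$ and $X^+=X\cup\{y'\}$. Call a remaining vertex $z$ \emph{admissible} if neither $z$ nor $N_i(z)$ lies in $X^+\cup\{y\}$ or has a partner there in any $N_j$. Repeat the following $L$ times: choose a uniformly random admissible $z$, add the allowed pair $yz$ to $M$, and let $y$ be the new partner of $a$ in $N_i$, which is the former $N_i(z)$. These steps create no edge inside $X^+$.

Step~2 adds at most $rx(L+1)/2\le\zeta w/24$ edges in total, and each reduces the number of vertices at which two given matchings differ by at most $6$. At most $2(r+1)(x+2)\le\zeta w/8$ remaining vertices are not admissible. So there are always at least $w/2$ admissible vertices, and for each $j\ne i$ at least $\zeta w/2$ of them satisfy $N_j(z)\ne N_i(z)$.

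Call $j\ne i$ a \emph{follower} if $N_j(y)\in X^+$. If $N_j(z)=N_i(z)$, then the new $y$ inherits the $N_j$-partner of the old $y$. Otherwise it keeps its own $N_j$-partner, which is outside $X^+$. Thus no new followers arise, and each step removes a given follower with probability at least $\zeta/2$. We abort if a follower survives all $L$ steps. Otherwise $yy'$ is allowed, and adding it to $M$ creates $ab\in N_i$ and no other edge inside $X$. The total probability of aborting is at most $r^2xw^{-3}\le1/2$.

\step{Step 3: covering the rest.} Order the $w'\ge w/2$ remaining vertices outside $X$ uniformly at random, and put the first $m$ in a queue. As long as some vertices have not entered the queue, match the oldest vertex of the queue to a uniformly random allowed partner in the queue, and append the next two vertices. There are always at least $r+1$ allowed partners. A vertex stays for at most $m$ steps, so the queue always lies among the $3m$ vertices appended most recently. Let $\Lambda$ be the final queue, and complete $M$ by Lemma~\ref{lem:abs}.

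\step{Step 4: spreadness.} Fix a non-empty matching $F$. If $F\subseteq M$, then $F$ splits into the edges $F_1$ from Step~2, the edges $F_2$ chosen in the queue, and the rest $F_3$. Also, $V(F_3)$ splits into $Y\subseteq X$ and $Y'\subseteq\Lambda$. Fix one of the at most $6^{|F|}$ splittings. The probability that $Y\subseteq X$ is at most $(2x/w)^{|Y|}$.

Condition on Step~1. The edges added for a given $ab\in D_i$ are $y_0z_1,\dots,y_{L-1}z_L,y_Lz_{L+1}$, where $z_{L+1}=y'$ and $y_t=N_i(z_t)$ for $1\le t\le L$. Here $N_i$ is taken as it was before the first of these edges was added. Set $z^*_{L+1}=y'$ and $z_t^*=N_i(F_1(z^*_{t+1}))$ for $t=L,\dots,1$, as long as this is defined. If Step~2 is to produce all of $F_1$, then $z_t=z^*_t$ whenever the latter is defined, and $z_t=F_1(y_{t-1})$ whenever $y_{t-1}\in V(F_1)$. In these cases we call the choice of $z_t$ \emph{forced}. Its required value is known before it is made, and is chosen with probability at most $2/w$.

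If $z_1^*$ is defined, then all $L$ choices are forced. Otherwise, let $t_0$ be the largest index for which $z^*_{t_0}$ is undefined. Then $y_{t_0}z_{t_0+1}\notin F_1$. We charge each later edge $y_tz_{t+1}$, and each earlier edge $y_{t-1}z_t\in F_1$, to the forced choice of $z_t$. So there are at least $|F_1|L/(L+1)$ forced choices in total. Since $L\ge\log w$, Step~2 produces $F_1$ with probability at most $(2\e/w)^{|F_1|}$.

Now condition on Step~2. Any $a$ given vertices occupy $a$ given positions of the order with probability at most $(\e/w')^a$. The ends of each edge of $F_2$ must be within $3m$ positions of each other, and $Y'$ must lie in the last $3m$ positions. Given the order, $F_2$ is chosen with probability at most $(r+1)^{-|F_2|}$. So the requirements on Step~3 have probability at most
\[\Big(\frac{6\e^2m}{(r+1)w'}\Big)^{|F_2|}\Big(\frac{3\e m}{w'}\Big)^{|Y'|}.\]
As $|Y|+|Y'|=2|F_3|$ and $m^2\le x^2\le w$, the product of our bounds is $(O(1/w))^{|F|}$, with a constant independent of $C_0$. Summing over the splittings and conditioning on not aborting finishes the proof.
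\end{proof}

We now complete several matchings at once. Call a family of matchings $P_1,\dots,P_k$ on $V$ \emph{pre-Kotzig} if, for all $i\ne j$, the union $P_i\cup P_j$ is a Hamilton cycle when both are perfect and has no cycle otherwise. Let $W_j$ be the set of holes of $P_j$. Let $N_{i,j}$ be the matching formed by the pairs of vertices of $W_j$ which are joined by a path in $P_i\cup P_j$.

\begin{lemma}\label{lem:complete}
Let $k\ge2$ and $0<\zeta\le1$, and let $P_1,\dots,P_k$ be pre-Kotzig. Suppose that, whenever $W_j\ne\emptyset$,
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} $|W_j|\ge C_0k^2\zeta^{-2}\lambda^2$;
\item\label{C2} if $i\ne j$ and $W_i\neq\emptyset$, then some component of $P_i\cup P_j$, possibly a single vertex, meets both $W_i$ and $W_j$;
\item\label{C3} for all distinct $i,i'\ne j$, at least $\zeta|W_j|$ vertices are covered by both $N_{i,j}$ and $N_{i',j}$ and have different partners in them.
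\end{enumerate}
Then there are random perfect matchings $S_j$ of the sets $W_j$ such that the matchings $P_j\cup S_j$ always form a Kotzig family, and each non-empty $S_j$ is $(C_0/|W_j|)$-spread conditionally on $S_1,\dots,S_{j-1}$.
\end{lemma}
\begin{proof}
Take the first $j$ with $W_j\ne\emptyset$. Extend each $N_{i,j}$ arbitrarily to a perfect matching of $W_j$, and obtain $S_j$ from Theorem~\ref{thm:ext}. If $P_i$ is perfect, then so is $N_{i,j}$, and $P_i\cup P_j\cup S_j$ is a Hamilton cycle. Otherwise $N_{i,j}$ is not perfect, by~\ref{C2}. Then $S_j\cup N_{i,j}$ is a proper subgraph of a cycle, so $P_i\cup P_j\cup S_j$ has no cycle. Hence the family stays pre-Kotzig when we replace $P_j$ by $P_j\cup S_j$. The matchings $N_{j,j'}$ only gain edges, so the hypotheses persist and we may continue.
\end{proof}

\section{Constructing the perfect matchings for small $k$}\label{sec:small}

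In this section we prove the following.

\begin{prop}\label{prop:small}
Uniformly for $1\le k\le\lambda^{100}$, we have $\Prob[\kappa(G_{T_k})<k]=\lambda^{-\omega(1)}$.
\end{prop}

Here we call an event \emph{typical} if it fails with probability $\lambda^{-\omega(1)}$. Fix constants $\alpha,\gamma\ll\beta\ll1$, and put
\[s=\lambda+\sqrt{k\lambda},\qquad \eps=\lambda^{-1/4},\qquad \nu=\exp(-\lambda^{1/5}),\qquad G^+=G_{\lambda^{101}}.\]

\subsection{The vertices of low degree}

Define $t^*$ by $\Prob[D_{t^*}<k]=n^{-0.99}$, and let $t_0=\max\{0,k-\eps s\}$ and $t_1=t^*-2\beta s$. For integers $x$ with $0\le x\le t\le\lambda^{101}$, Stirling's formula gives $-\log\Prob[D_t\le x]=I(t,x)+O(\log\lambda)$, where $I(t,x)=t-x+x\log(x/t)$. Since $I(t,x)$ lies between $(t-x)^2/(2t)$ and $(t-x)^2/t$, we have $t^*-k=\Theta(s)$. The partial derivatives of $I$ are $1-x/t$ and $\log(x/t)$. Integrating them, separately for $k\le\lambda$ and $k>\lambda$, gives $I(t^*,k-1)-I(t_1,k+2\beta s)=O(\beta\log(1/\beta)\lambda)$. Hence
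\begin{equation}\label{eq:low}
\Prob[D_{t_1}<k+2\beta s]\le n^{-0.9}.
\end{equation}
Let $F_0,F_1,F_2,F_3$ consist of the pairs that ring in $[0,t_0]$, $(t_0,t_1]$, $(t_1,t_1+\beta s]$ and $(t_1+\beta s,t^*]$, respectively.

We select the vertices of low degree by a randomised threshold, so that Lemma~\ref{lem:search} will apply after conditioning on them. Let $\varphi(x)=\min\{1,\e^{2(x-k-2\beta s)/\beta}\}$. Given the clocks, put each vertex $v$ into a set $B$ independently with probability $1-\varphi(\deg_{G_{t_1}}(v))$. Typically:
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} $t^*<T_k\le\lambda^{101}$ and $||F_0|-t_0n/2|\le n^{2/3}$, and every vertex outside $B$ has degree at least $k+\beta s$ in $G_{t_1}$;
\item\label{P2} $|B|\le n^{0.2}$, and any two vertices of $B$ have distance at least $3$ in $G^+$;
\item\label{P3} every set $Y$ spans at most $\beta s|Y|/100$ edges of $F_1$ if $|Y|\le3\gamma n$, and at most $\beta s|Y|/100$ edges of $F_0$ if $|Y|\le\sqrt\nu n$;
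\item\label{P4} every set $Y$ with $|Y|\le n^{1-\alpha}$ spans at most $1.01|Y|$ edges of $G^+$.
\end{enumerate}
Indeed, \ref{P1} follows from Lemma~\ref{lem:mindeg}, the Chernoff bound and $\varphi(k+\beta s)\le n^{-2}$. By~\eqref{eq:low}, we have $\E|B|\le n^{0.1}$, and the expected number of pairs violating~\ref{P2} is at most $\lambda^{O(1)}n^{-0.8}$. For~\ref{P3} and~\ref{P4}, sum over $y$ the bound $[(\e n/y)(\e yp/a)^a]^y$ on the probability that some $y$-set spans at least $ay$ edges of $G(n,p)$.

At each vertex of $B$, colour the first $k$ edges with $1,\dots,k$ in order of arrival. We call these edges \emph{fixed}. By~\ref{P1} and~\ref{P2} they form disjoint stars. All colourings below are proper partial edge-colourings with $k$ colours.

\begin{lemma}\label{lem:start}
Typically, some colouring with no bicoloured cycle consists of the fixed edges and at least $t_0n/2-\nu n$ edges of $F_0[V\sm B]$.
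\end{lemma}
\begin{proof}
We may assume that $t_0>0$. Perform one run of duration $\lambda^{200}$ on $V$ for each colour. By Lemma~\ref{lem:run} and~\eqref{eq:lower}, the final reading of a given clock is below $t_0$ with probability at most $\exp(-\Omega(\eps^2s^2/(k\log\lambda)))\le\nu^2$. So the expected number of unread rings in $[0,t_0]$ is at most $\nu^2kn$, and typically the $k$ matchings contain all but $\nu n/2$ edges of $F_0$. By Lemma~\ref{lem:cycles}, wvhp they form at most $k^2\lambda^2$ bicoloured cycles. Keep only their edges in $F_0[V\sm B]$, add the fixed edges, and delete the at most $k|B|$ edges that conflict with these. There are now at most $k^2(\lambda^2+|B|)$ bicoloured cycles, and we delete a non-fixed edge from each. These changes lose $n^{0.2+o(1)}$ edges of $F_0$.
\end{proof}

From now on, we condition on $B$ and on the clocks of all pairs meeting $B$. The runs above served only to prove existence, and we do not condition on them. Regard $(F_0[V\sm B],F_1[V\sm B])$ as a random subset of two copies of $\binom{V\sm B}2$. Its law is a product measure weighted by $\prod_{v\notin B}\varphi(\deg_{G_{t_1}}(v))$, and adding an element multiplies this weight by at most $\e^{4/\beta}$. So Lemma~\ref{lem:search} applies, with $q_e=O_\beta(k/n)$ on the first copy and $q_e=O_\beta(s/n)$ on the second. The rings inside $V\sm B$ after time $t_1$ are independent of this set.

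We search for a colouring as in Lemma~\ref{lem:start}. Let $R_0$ be the set of edges of $F_0[V\sm B]$ that it leaves uncoloured. Typically $|R_0|\le2\nu n$, and the colours have at most $2\eps sn$ holes in total.

\subsection{Covering the holes}

Call a bicoloured cycle \emph{short} if it has length at most $n^{1-\alpha}$.

\begin{lemma}\label{lem:holes}
Typically, there are $k$ perfect matchings with no short cycle which consist of the fixed edges and of edges of $F_0\cup F_1\cup F_2$ inside $V\sm B$.
\end{lemma}
\begin{proof}
We make two passes through the colours. In the first pass, we enlarge each colour until it has fewer than $100\nu n$ holes. In the second, we make each colour perfect. Some edges will be uncoloured along the way. A vertex is \emph{tired} if this has happened to at least $\beta s/4$ of its edges in the current pass. Let $\Gamma$ be the set of edges of $G_{t_1}[V\sm B]$ which have never been coloured, so that $\Gamma\subseteq F_1\cup R_0$.

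Let $M$ be the class of the current colour $c$, and suppose that it has $m\ge2$ holes. Let $Z$ consist of these holes, the vertices of $B$, the tired vertices, and the $M$-partners of the latter two kinds. A \emph{rotation} takes a hole $x$ and a pair $xy$ which has never been coloured, where $y\notin Z$. It uncolours $yM(y)$ and gives $xy$ colour $c$, so that $M(y)$ becomes a hole. A \emph{chain} is a sequence of rotations, each starting at the hole created by the previous one. A \emph{route} consists of at most two successive chains, whose rotations uncolour distinct edges of $M$ and never create a short cycle. It is \emph{available} if its new edges lie in $\Gamma$.

A vertex is \emph{close} to a hole $x$ if it is reached from $x$ by a path of length at most $n^{1-\alpha}$ which alternates between $c$ and one other colour. At most $kn^{1-\alpha}$ vertices, and at most $k$ holes, are close to $x$. Put $L=\lceil\log_2(2n/m)\rceil$. A pair $xx'$ is a \emph{booster} if, after some available route with at most $2L$ rotations, $x$ and $x'$ are holes which are not close to each other.

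We read the rings of $F_2$ inside $V\sm B$ in order. For each, we search for a route showing that its pair is a booster. If we find one, we perform it and give the pair colour $c$. This removes two holes and creates no short cycle.

\begin{cl}\label{cl:boost}
Typically, there are at least $\gamma^2n^2/3$ boosters at every step.
\end{cl}

Wvhp there are at least $\beta sn/3$ rings, their pairs are independent and uniformly random, and we need at most $\eps sn=o(sn)$ boosters. So the lemma follows from the claim and the Chernoff bound.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:boost}]
We first show that typically the following hold at every step.
\begin{enumerate}[label=\textbf{Q\arabic*}]
\item\label{Q1} Each vertex sends at most $\beta s/10$ edges of $\Gamma\cap F_1$ to $Z$ if $|Z|\le2\gamma n$, and at most $\beta s/10$ edges of $\Gamma\cap F_0$ to $Z$ if $|Z|\le\sqrt\nu n$.
\item\label{Q2} Consider an available route with at most $4\lambda$ rotations, and holes $x,x_1$ left by it, possibly equal. Call $y$ \emph{blocked} if the route uncolours $yM(y)$, or if $y$ or $M(y)$ is close to $x$ or $x_1$ after the route. Then $x_1$ has at most $\sqrt\lambda$ blocked neighbours in $\Gamma$.
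\end{enumerate}
Lemma~\ref{lem:search} applies to all pairs which have never been coloured. So a given vertex violates~\ref{Q1} with probability at most $(O_\beta(\gamma))^{\beta s/10}\le n^{-10}$. In~\ref{Q2}, there are at most $n^{t+5}$ choices of $x$, $x_1$ and a route with $t$ rotations, and each choice blocks at most $5kn^{1-\alpha}$ vertices. With $q=\lambda^{O(1)}/n$, the probability that~\ref{Q2} fails is therefore at most
\[\sum_{t\le4\lambda}n^{t+5}q^t(5kn^{1-\alpha}q)^{\sqrt\lambda}=\exp\big(O(\lambda\log\lambda)-\Omega(\lambda^{3/2})\big).\]
Wvhp there are at most $n^2$ steps, so a union bound applies.

The first pass performs at most $\eps sn$ routes, each with $O(\lambda^{1/5})$ rotations, so $o(n)$ vertices become tired. Hence $|Z|\le2\gamma n$ in this pass whenever $m\le\gamma n+1$. The second pass uncolours $O(k\lambda\nu n)$ edges, so $|Z|\le\sqrt\nu n$ throughout it. Each vertex loses at most $\beta s/4+1$ coloured edges in each pass. So by~\ref{P1} and~\ref{P2}, every vertex outside $B$ has degree at least $\beta s/2-3$ in $\Gamma$. It follows that, if $m\le\gamma n+1$, the vertex $x_1$ in~\ref{Q2} has at least $\beta s/4$ unblocked $\Gamma$-neighbours $y\notin Z$, unless we are in the first pass and $x_1\in V(R_0)$. Each such $y$ extends the route by the rotation along $x_1y$.

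Moreover, if $x\ne x_1$, then the new hole $M(y)$ is not close to $x$ after this rotation. Indeed, as $y$ was unblocked, a path showing otherwise would run from $x$ to $x_1$, then along $x_1y$, and then from $y$ to $M(y)$. Its last part would have formed a short cycle with $yM(y)$ before the rotation.

Now let $X_0$ be the set of holes. Let $X_t$ be the set of holes reached from $X_0$ by a chain of at most $t$ such rotations, where we take $x=x_1$. We claim that $|X_{t+1}|\ge2|X_t|$ whenever $t<L$ and $|X_t|<\gamma n$. Since $|V(R_0)|\le4\nu n$, there is a set $X'\subseteq X_t$ with $|X'|\ge|X_t|/2$ whose vertices each have at least $\beta s/4$ choices of $y$. Let $N$ be the set of all these choices, so that $|X_{t+1}|\ge|N|$. If $|N|<2|X_t|$, then $Y=X'\cup N$ has size at most $\min\{3\gamma n,5|X'|\}$ and spans at least $\beta s|X'|/8\ge\beta s|Y|/40$ edges of $F_1\cup R_0$. This contradicts~\ref{P3}, since $|R_0|\le|Y|$ when $|Y|>\sqrt\nu n$. Hence $|X_L|\ge\gamma n$.

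For each $x\in X_L$, perform a chain that reaches $x$. Then repeat the argument with this $x$ kept fixed, starting from the other $m-1\ge m/2$ holes. We again reach at least $\gamma n$ vertices, and all but at most $k$ of them form a booster with $x$. So there are at least $\gamma n(\gamma n-k)/2$ boosters.
\end{proof}

\subsection{Completing the family}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix matchings $M_1,\dots,M_k$ given by Lemma~\ref{lem:holes}. We may assume that $k\ge2$ and that their union satisfies the bound in~\ref{P4}. Delete each non-fixed edge independently with probability $\sigma=n^{2\alpha-1}$, and call the resulting matchings $P_1,\dots,P_k$. We use the notation of Lemma~\ref{lem:complete}.

Wvhp $\sigma n/2\le|W_j|\le2\sigma n$ for all $j$, and every bicoloured cycle loses edges of both colours. Then the family is pre-Kotzig and satisfies~\ref{C1} and~\ref{C2} for any constant $\zeta$.

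For~\ref{C3}, fix distinct $i,i',j$ and let $\ell=\lceil1/\sigma\rceil$. Take a vertex $u$ whose $M_j$-edge is not fixed. Follow $M_i\cup M_j$ and $M_{i'}\cup M_j$ from $u$ for $2\ell$ steps each, starting with colours $i$ and $i'$. Both walks are paths that avoid $M_j(u)$. Let $A$ and $A'$ be their sets of $M_j$-edges, and let $a=|A\cap A'|$. The union of the paths has $4\ell-2a+1$ vertices and $4\ell-a$ edges, so $a\le\ell/10$ by~\ref{P4}. Hence, with probability $\Omega(\sigma)$, we delete $uM_j(u)$, some edge of $A\sm A'$ and some edge of $A'\sm A$, but no edge of $A\cap A'$ and no edge of colour $i$ or $i'$ on the paths. In this case $u$ is counted in~\ref{C3}. So the count in~\ref{C3} has mean $\Omega(\sigma n)$. It depends on $3n/2$ edges, and each affects it by $O(1)$, so its variance is $O(\sigma n)$. By Chebyshev's inequality and a union bound, \ref{C3} holds for some constant $\zeta>0$ with probability $1-o(1)$.

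Finally, with probability $1-O(nk^3\sigma^2)=1-o(1)$, no two deleted edges meet or are joined by an edge of $\bigcup_iM_i$. We condition on all these events, and let $S=\bigcup_jS_j$ be given by Lemma~\ref{lem:complete}. We show that $S$ is $(4C_0/n)$-spread, where the randomness includes the deletions.

Let $F\ne\emptyset$ be contained in a possible value of $S$. Then $F$ is a matching. Let $H$ be the set of edges of $\bigcup_iM_i$ inside $V(F)$. If $F\subseteq S$, then all edges of $H$ were deleted, by the last event above. In particular $H$ is a matching, and an edge of $F$ which meets an edge of $H\cap M_j$ must lie in $S_j$. Suppose that $b$ edges of $F$ do not meet $H$. There are at most $k^b$ feasible ways to distribute $F$ among the $S_j$, and each requires the deletion of $2|F|-|H|\ge|F|+b$ specified edges. Thus
\[\Prob[F\subseteq S]\le2k^b\sigma^{|F|+b}\Big(\frac{2C_0}{\sigma n}\Big)^{|F|}\le\Big(\frac{4C_0}n\Big)^{|F|}.\]
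The set $S$ lies inside $V\sm B$ and has at most $n^{3\alpha}$ edges. The graph $F_3[V\sm B]$ is independent of the $M_i$ and has edge probability at least $\beta\lambda/(2n)$. As $\alpha\ll\beta$, Theorem~\ref{thm:spread} shows that it contains a possible value of $S$ with probability at least $1-n^{-\alpha}$. The resulting Kotzig family lies in $G_{T_k}$ by~\ref{P1}.
\end{proof}

\section{Constructing the perfect matchings for large $k$}\label{sec:large}

We now treat the remaining values of $k$.

\begin{prop}\label{prop:large}
Uniformly for $\lambda^{100}\le k\le\sqrt n/\lambda^{50}$, we have $\Prob[\kappa(G_{T_k})<k]=O(k\lambda^4/n)$.
\end{prop}

In this section, we put
\[s=\sqrt{k\lambda},\qquad m_0=\sqrt k\lambda^6,\qquad h_0=\lceil\sqrt k/\lambda^2\rceil,\qquad\sigma=\lambda^{-12}.\]
The next lemma describes one round. Its point is that $m$ matchings are added in noticeably less than $m$ units of time.

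\begin{lemma}\label{lem:round}
Fix $t\le k$. Let the non-negative integers $K,m,h$ and the set $B\subseteq V$ be functions of $G_t$, and let $t'=t+m-h^2/(2000s)$. With probability $1-O(n^{-10})$, if
\begin{enumerate}[label=\textup{\textbf{R\arabic*}}]
\item\label{R1} $\kappa(G_t)\ge K$, $K+m\le k$, $m_0/2\le m\le3m_0$ and $h_0/4\le h\le\sqrt k$,
\item\label{R2} all degrees in $G_t$ are at most $K+20s$, and those outside $B$ are at least $K+h$, and
\item\label{R3} $|B|\le\lambda^3$, and in $G_{3k}$ the set $B$ is independent, its vertices have degree at least $k$, and any two of them have at most $\lambda$ common neighbours,
\end{enumerate}
then $G_{t'}$ together with the first $k$ edges at each vertex of $B$ contains a Kotzig family of size $K+m$.
\end{lemma}
\begin{proof}
Since $h^2/s\ge\sqrt k\lambda^{-9/2}/16$ and $k\ge\lambda^{100}$, we have
\begin{equation}\label{eq:errors}
s^2/m+\lambda\sqrt m/\sigma+m\sigma\lambda\log\lambda=o(h^2/s).
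\end{equation}

\step{Step 1: recycling old edges.} We analyse this step for each fixed value of $(K,m,h,B)$, and take a union bound over the $\exp(O(\lambda^4))$ values. Condition on the clocks of the pairs meeting $B$. Lemma~\ref{lem:search} applies to $G_t[V\sm B]$ with $q_e=2k/n$. Search for a Kotzig family of size $K$ in $G_t$. We call its colours \emph{old}, and introduce $m$ \emph{new} colours. A colouring is \emph{valid} if it is proper and no bicoloured cycle uses a new colour.

For each $v\in B$, take the first $m$ edges at $v$ outside the old family, and call them \emph{fixed}. They are among the first $k$ edges at $v$. Call a vertex \emph{shared} if it has at least two neighbours in $B$ in the graph $G_{3k}$. At most $|B|^2\lambda\le m$ fixed edges end at shared vertices. Give these distinct new colours, and colour the other fixed edges so that each vertex of $B$ sees every new colour. This colouring is valid. Indeed, a bicoloured cycle using a new colour $c$ would have half of its vertices in the independent set $B$. Its other vertices would be shared, so two fixed edges of colour $c$ would end at shared vertices.

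The \emph{pool} consists of the edges of $G_t[V\sm B]$ outside the old family. A pair in $V\sm B$ is \emph{open} if at least $m/2$ new colours can be given to it while keeping the colouring valid. Let $d=\lfloor h/10\rfloor$, and call a vertex outside $B$ \emph{deficient} if it lies in fewer than $d$ coloured pool edges. We repeatedly search for an open pool edge with two deficient ends, and give it a uniformly random colour among those possible. Once there is no such edge, we continue in the same way with open pool edges that have one deficient end.

By~\ref{R2}, a vertex outside $B$ never sees more than $21s\le m/8$ new colours. So if $uv$ is not open, then it closes a bicoloured cycle in at least $m/4$ colours. For a given vertex $v$ and a given colour, at most $k$ vertices $u$ close a cycle. Hence $v$ lies in at most $4k$ pairs which are not open. By Lemma~\ref{lem:search}, the probability that at least $h/2$ of them are uncoloured pool edges is at most $(8k^2/n)^{h/2}\le\exp(-\lambda^{40})$. So wvhp this never happens, for any vertex, any step and any value of $(K,m,h,B)$. Then each deficient vertex always lies in at least $h-|B|-d-h/2\ge0.3h$ open pool edges, and no vertex is deficient at the end.

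Let $Y$ be the set of non-deficient vertices outside $B$ at the end of the first part of this procedure, and let $E_1\ge d|Y|/2$ be the number of pool edges coloured by then. At that moment, all open pool edges at deficient vertices go to $Y$. So $20s|Y|\ge0.3h(n-|B|-|Y|)$, which gives $|Y|\ge hn/(100s)$. The second part colours at most $dn-2E_1$ edges. Let $Q_c$ be the resulting class of the new colour $c$, and let $a_c=|V(Q_c)|$. Then
\begin{equation}\label{eq:gain}
\sum_ca_c\le2dn-d|Y|+2m|B|\le\Big(2d-\frac{h^2}{1100s}\Big)n.
\end{equation}
In each step, a given colour is chosen with conditional probability at most $2/m$. So by the Chernoff bound, wvhp $a_c=O(dn/m)$ for all $c$, and any two vertices outside $B$ have $O(s^2/m)$ new colours in common.

\step{Step 2: adding fresh edges.} Condition on $G_t$, on the clocks meeting $B$ and on Step~1. The clocks inside $V\sm B$ are still unexposed after time $t$, and we set their readings to $t$. For each new colour $c$ in turn, perform a run of duration $1/\sigma$ on $V\sm V(Q_c)$, and let $A_c$ be its matching. Every vertex outside $B$ sees at least $d$ new colours, so a given pair takes part in at most $m-2d+O(s^2/m)$ runs. By Lemma~\ref{lem:run} and~\eqref{eq:gain}, the expected total advance of its clock is at most
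\[m-2d+O(s^2/m)+\sum_c\frac{a_c+1}{n-a_c-1}\le m-\frac{h^2}{1100s}+O(s^2/m).\]
The runs are independent, so wvhp the advance exceeds its mean by at most $\lambda\sqrt m/\sigma$. By~\eqref{eq:errors}, wvhp no clock is read beyond $t''=t+m-h^2/(1500s)$.

\step{Step 3: removing cycles.} Let $\mathcal N_c$ consist of the old matchings, the matchings $Q_{c'}\cup A_{c'}$ for new colours $c'$ before $c$, and the matchings $Q_{c'}$ for new colours $c'$ after $c$. Call an edge of $A_c$ \emph{dangerous} if, for some $N\in\mathcal N_c$, it lies on a cycle of $Q_c\cup A_c\cup N$ with at most $\lambda^2/\sigma$ edges of $A_c$. Delete all dangerous edges. Then \emph{thin} each $A_c$ by deleting each of its edges independently with probability $\sigma$. Let $P_1,\dots,P_{K+m}$ be the resulting old and new colour classes. We check the hypotheses of Lemma~\ref{lem:complete}.

By Step~1, every bicoloured cycle that used a new colour before the deletions contained an edge of some $A_c$. For the last such $c$, it either contained a dangerous edge or had more than $\lambda^2/\sigma$ edges of $A_c$. So wvhp all these cycles are destroyed, and the family is pre-Kotzig.

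Wvhp each run leaves at most $n/100$ vertices uncovered, since until then it adds edges at rate $\Omega(n)$. By Lemma~\ref{lem:cycles}, wvhp each $A_c$ has at most $k\lambda^4/\sigma=o(n)$ dangerous edges. So just before the thinning, the colour classes are edge-disjoint and what remains of each $A_c$ covers at least $0.98n$ vertices. Fix a new colour $c$ and two other colours $i,i'$. At that moment, at least $n/2$ vertices $u$ have edges $uu_1$ and $uu_2$ of colours $i$ and $i'$ such that $u,u_1,u_2$ are covered by $A_c$. With probability at least $\sigma^3(1-\sigma)^2$, the thinning makes these three vertices holes of colour $c$ and keeps $uu_1$ and $uu_2$. In this case $u$ is counted in~\ref{C3}. Each edge affects at most six such events. So wvhp~\ref{C3} holds with $\zeta=\sigma^3/4$. Similarly, wvhp $|W_c|\ge\sigma n/2$ and $W_c\cap W_{c'}\ne\emptyset$ for all new $c,c'$. This gives~\ref{C2}, and also~\ref{C1} because $k^2\le n/\lambda^{100}$.

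\step{Step 4: completing the family.} Fix two vertices and a new colour $c$, and condition on the runs and thinnings of the earlier colours. By Lemma~\ref{lem:run}, the run for $c$ misses a given vertex of its set with probability $O(\sigma)$. It misses both vertices with probability $O(\sigma^2\log\lambda)$, since their clock then advances by $1/\sigma$. By Lemma~\ref{lem:cycles}, a given vertex lies in a dangerous edge with probability $O(k\lambda^2/(\sigma n))=O(\sigma^2)$. The two vertices are matched to each other with probability $O(1/n)$. Taking the thinning into account, both lie in $W_c$ with conditional probability $O(\sigma^2\log\lambda)$. So wvhp every pair lies in $O(m\sigma^2\log\lambda)$ of the sets $W_c$.

Fix the $P_c$, and let $S=\bigcup_cS_c$ be given by Lemma~\ref{lem:complete}. Summing over the possible colours of each edge, we see that $S$ is $O(m\sigma\log\lambda/n)$-spread. It lies inside $V\sm B$. There, the pairs that ring in $(t'',t']$ form an unexposed binomial random graph with edge probability $\Omega(h^2/(sn))$. By~\eqref{eq:errors} and Theorem~\ref{thm:spread}, this graph contains a possible value of $S$ with probability at least $1-n^{-10}$.
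\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $t^*=k-2m_0$, and split $[h_0/2,t^*]$ into intervals of equal length $\Delta\in[m_0,2m_0]$. With probability $1-O(n^{-10})$, at each endpoint $t$ all degrees in $G_t$ are within $9s$ of $t$. Also, wvhp the minimum degree grows by at most $a+\lambda\sqrt{m_0}$ during each of the time intervals of length $a\le3m_0$ considered below. This is seen by following a single vertex of minimum degree.

We show by induction that $\delta(G_t)-\kappa(G_t)\le h_0$ at every endpoint $t$. At $t=h_0/2$, wvhp $h_0/4\le\delta(G_t)\le h_0$. Given the bound at $t<t^*$, apply Lemma~\ref{lem:round} with
\[K=\max\{0,\delta(G_t)-h_0\},\quad h=\delta(G_t)-K,\quad m=\Big\lfloor\Delta+\frac{h^2}{2000s}\Big\rfloor,\quad B=\emptyset.\]
Its conditions hold, and $t'\le t+\Delta$. So by~\eqref{eq:errors},
\[\delta(G_{t+\Delta})-\kappa(G_{t+\Delta})\le h+\Delta+\lambda\sqrt{m_0}-m\le h\le h_0.\]
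The total failure probability of these rounds is $O(n^{-9})$.

For the last round, take $t=t^*$, $K=\delta(G_t)-h_0$, $m=k-K$ and $h=\lceil\sqrt{k/\lambda}\rceil$. Let $B$ be the set of vertices of degree less than $K+h$ in $G_t$. Then~\ref{R1} and~\ref{R2} hold. As $h^2/(2000s)\ge2h_0$, we have
\[\delta(G_{t'})\le K+h_0+(m-2h_0)+\lambda\sqrt{m_0}<k,\]
so $t'<T_k$. Thus Lemma~\ref{lem:round} gives a Kotzig family of size $k$ in $G_{T_k}$, provided that~\ref{R3} holds.

To check~\ref{R3}, let $x$ be the least integer with $\Prob[D_t\le x]\ge\lambda^2/n$. For $y\ge t-10s$ we have $\Prob[D_t=y+1]\le(1+O(s/k))\Prob[D_t=y]$. Since $hs/k=O(1)$, it follows that
\[\Prob[D_t\le x+h]\le n^{-10}+O(\Prob[D_t\le x-1])=O(\lambda^2/n).\]
This bound remains true if we ignore $O(\lambda^3)$ specified pairs at the vertex. By Lemma~\ref{lem:mindeg}, with probability $1-O(k\lambda^2/n)$ we have $\delta(G_t)\le x$, and then all vertices of $B$ have degree at most $x+h$. The probability that there are $b=\lceil\lambda^3\rceil$ vertices of degree at most $x+h$ is at most $\binom nb(O(\lambda^2/n))^b=n^{-\omega(1)}$. The probability that two such vertices are adjacent in $G_{3k}$ is $O(k\lambda^4/n)$. Finally, wvhp all degrees in $G_{3k}$ are at least $k$ and, since $k^2/n\le\lambda^{-100}$, all codegrees are at most $\lambda$.
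\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always have $\kappa(G_{T_k})\le\delta(G_{T_k})=k$. The failure probabilities in Propositions~\ref{prop:small} and~\ref{prop:large}, summed over all $k\le\sqrt n/\lambda^{50}$, tend to $0$.
\end{proof}

\section{Lifting Kotzig families}\label{sec:lifts}

To prove Theorem~\ref{thm:dense}, we construct a spread Kotzig family as a lift of a smaller one. Let $\mathcal A$ be the alternating group on $f$ points. We use the following theorem of Gowers and Viola~\cite{GV}, whose extension to alternating groups is due to Shalev~\cite{Sha}. Expectations and $L^2$-norms are taken with respect to uniform probability measures.

\begin{theorem}\label{thm:GV}
There is $c_0>0$ such that, for all large $f$, all $g\in\mathcal A$ and all $\phi,\psi\colon\mathcal A^2\to[0,\infty)$, the kernel $K_g(a,b)=|\mathcal A|\,\mathbf 1[a_1b_1a_2b_2=g]-1$ satisfies
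\[|\E_{a,b}K_g(a,b)\phi(a)\psi(b)|\le f^{-c_0}\|\phi\|_2\|\psi\|_2.\]
\end{theorem}

Splitting functions into their positive and negative parts shows that $K_g$ has operator norm at most $2f^{-c_0}$. For $t=2r$, the kernel $|\mathcal A|\,\mathbf 1[a_1b_1\cdots a_tb_t=g]-1$ is the average of $K_{g_1}\otimes\dots\otimes K_{g_r}$ over all tuples with $g_1\cdots g_r=g$. To see this, expand the product and note that any $r-1$ of the $g_i$ are independent and uniform. So this kernel has norm at most $(2f^{-c_0})^{\lfloor t/2\rfloor}$. The same bound follows for odd $t$ by fixing $a_t$ and $b_t$.

Now let $f$ be odd, so that the $f$-cycles form a proportion $\rho=2/f$ of $\mathcal A$. Call $a,b\in\mathcal A^t$ \emph{compatible} if $a_1b_1\cdots a_tb_t$ is an $f$-cycle, and let $\mu$ be the uniform measure on $\mathcal A^t$. Summing over the $f$-cycles, we obtain for all $Y,Y'\subseteq\mathcal A^t$ that
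\begin{equation}\label{eq:mix}
\big|(\mu\times\mu)\{(a,b)\in Y\times Y'\text{ compatible}\}-\rho\mu(Y)\mu(Y')\big|\le(2f^{-c_0})^{\lfloor t/2\rfloor}.
\end{equation}

\begin{lemma}\label{lem:lift}
There is a constant $C_1$ with the following property. If $k\ge1$, $f\ge C_1$ is odd, $t\ge C_1k\lambda$ and $2tf\le n$, then there is a random Kotzig family of size $k$ on $2tf$ vertices whose union is $(40/f)$-spread.
\end{lemma}
\begin{proof}
Since $\kappa(K_{2t})=(2-o(1))t$ by~\cite{CS}, we may fix a Kotzig family of size $k$ in $K_{2t}$. Replace each vertex by a copy of $[f]$, and orient each edge. An element $a\in\mathcal A^t$ defines a lift of a given colour: each of its $t$ edges is replaced by the perfect matching that the corresponding coordinate of $a$ defines between the two copies of $[f]$. Lifts of two colours form a Hamilton cycle exactly when the product of the permutations along the Hamilton cycle in $K_{2t}$ is an $f$-cycle. After reordering the coordinates and inverting some of them, this is compatibility. So~\eqref{eq:mix} applies to each pair of colours.

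Let $\eta=f^{-10k\lambda}$ and $b=\lceil k\log f\rceil$. If $C_1$ is large, then the error in~\eqref{eq:mix} is at most $\eta^2$. For a set $F$ of edges lying above one colour, let $[F]$ be the set of lifts of that colour which contain $F$. Then $\mu([F])\le(2\e/f)^{|F|}$.

We choose lifts of the colours $1,\dots,k$ in turn. For a colour $j$ not yet chosen, let $Y_j$ be the set of its lifts which form Hamilton cycles with all the chosen ones. After $i$ choices, we require that
\begin{equation}\label{eq:inv}
|\mu(Y_j\cap[F])-\rho^i\mu([F])|\le i\eta\qquad\text{for all $j>i$ and $|F|\le b$.}
\end{equation}
Suppose that this holds after $i-1$ choices. For given $j$ and $F$, by~\eqref{eq:mix}, the lifts of colour $i$ which would violate~\eqref{eq:inv} have measure at most $2\eta$. Over all $j$ and $F$, they have measure at most $2kn^{2b}\eta\le f^{-5k\lambda}$. By~\eqref{eq:inv} with $F=\emptyset$, the other members of $Y_i$ have measure at least $\rho^{i-1}/2$, and we choose one of them uniformly at random.

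The chosen lift contains a given non-empty $F$ with conditional probability at most $2\rho^{1-i}\mu(Y_i\cap[F])$. For $|F|\le b$, this is at most $2(2\e/f)^{|F|}+f^{-b}$ by~\eqref{eq:inv}. For $|F|>b$, it is at most $2f^k(2\e/f)^{|F|}\le2(2\e^2/f)^{|F|}$. Both bounds are at most $(40/f)^{|F|}$. Each edge lies above at most one colour, so the lemma follows by multiplying over the colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $c\ll1/C\ll1$ and $k=\lceil cnp/\lambda^2\rceil$, and let $f$ be the least odd integer above $C\lambda/p$. Since $f=o(\sqrt n)$, we can write $(n+2)/2=t_1f+t_2(f+2)$ with $t_1,t_2\ge n/(10f)\ge C_1k\lambda$. Indeed, take the least $t_2\ge n/(10f)$ with $2t_2\equiv(n+2)/2\pmod f$.

Take independent families on $2t_1f$ and $2t_2(f+2)$ vertices from Lemma~\ref{lem:lift}, and join them in the standard way. That is, delete one specified vertex from each and, for every colour, join the two former partners of these vertices. The result is a Kotzig family of size $k$ on $n$ vertices. Each joining edge corresponds to two deleted edges, so the union of the family is still $(40/f)$-spread. The theorem now follows from Theorem~\ref{thm:spread} with $\ell=n^2$ and $\eps=1/n$.
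\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that the minimum degree is the only obstruction to a Kotzig family in the random graph process, up to degree $n^{1/2-o(1)}$. We believe that this persists at all densities.

\begin{conj}
With high probability, $\kappa(G(m))=\delta(G(m))$ for all $0\le m\le\binom n2$.
\end{conj}

The main barrier at $\sqrt n$ is Theorem~\ref{thm:ext}. Its absorber has more than $r$ vertices, and we prescribe a path from each of them for each of the $r$ matchings. It would be interesting to know whether any $w^{1-o(1)}$ edge-disjoint perfect matchings on $w$ vertices, for a suitable $o(1)$ term, admit a perfect matching which forms a Hamilton cycle with each of them. The lifts of Section~\ref{sec:lifts} pass this barrier, but they use only a small proportion of the edges of the random graph.

Finally, our proof of Theorem~\ref{thm:main} relies on the spare edges at vertices of typical degree. It therefore does not apply to Wormald's conjecture, where every edge must be used.

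\end{document}
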